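\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\bX}{\overline{\mathcal X}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\C}{\mathcal C}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\pnest}{\sqsubset}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\BIG}{Big}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Restate}[3]{\medskip\par\noindent{\bf Theorem \ref{#1} (#2).} {\it #3}\par\medskip}

\begin{document}
\title[Compactness of HHS boundaries]{Compactness of boundaries of hierarchically hyperbolic spaces: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
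Durham, Hagen and Sisto attached a boundary $\partial\X$ to each hierarchically hyperbolic space $\X$ and stated that $\X\cup\partial\X$ is compact when $\X$ is proper. With their basic neighborhoods this is false, already for a right-angled Artin group. We enlarge the basic neighborhoods and give a short proof of compactness for every proper hierarchically hyperbolic space. The points are unchanged, sequences that converged before keep their limits, and limits of sequences are unique. The resulting space need not be Hausdorff. We show that this is unavoidable: in the same group, no compact Hausdorff topology on this set is compatible with the projections to the hyperbolic spaces.
\end{abstract}

\maketitle

\section*{Introduction}

The coarse geometry of a hierarchically hyperbolic space (HHS) $\X$ is recorded by projections $\pi_U\colon\X\to\C U$ to hyperbolic spaces, indexed by a set $\fS$ of \emph{domains} \cite{BHS17,BHS19}. Mapping class groups and right-angled Artin groups are the standard examples. Durham, Hagen and Sisto assembled the Gromov boundaries $\partial\C U$ into a boundary $\partial\X$. Their main theorem about it, \cite[Theorem~3.4]{DHS17}, asserts that $\bX=\X\cup\partial\X$ is compact whenever $\X$ is proper.

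Our aim is a short proof of this theorem. It cannot be proved exactly as printed, because it is false. We therefore give a counterexample, correct the topology, and prove compactness under the original hypotheses.

\subsection*{The boundary}
A boundary point is a formal convex combination $p=\sum a_Up_U$, where $p_U\in\partial\C U$ and the domains $U$ are pairwise orthogonal. In \cite{DHS17}, a point $x\in\X$ is close to $p$ when three conditions hold. Each $\pi_U(x)$ is close to $p_U$. The distances from a basepoint to $x$ in the spaces $\C U$ are nearly proportional to the $a_U$. Finally, the corresponding distance in $\C T$ is negligible, uniformly over all $T$ orthogonal to every $U$. This uniformity asks too much.

\Restate{thm:false}{Failure of the original statement}{Let $\X$ be the right-angled Artin group of a pentagon, with its standard HHS structure. With the topology of \cite{DHS17}, the space $\bX$ is not compact.}

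The witness is the sequence $a^nb^{n^2}c^{n^3}$, where $a,b,c$ are consecutive generators.

\subsection*{Compactness}
We require the third condition to hold only uniformly on compact sets. We also express closeness to $p$ by one formula, valid for interior and boundary points alike (Definition~\ref{defn:new}).

\Restate{thm:cpt}{Compactness}{Let $(\X,\fS)$ be an HHS with $\X$ proper. With the enlarged basic sets, every ultrafilter on $\bX$ converges, so $\bX$ is compact. Moreover, every sequence has a convergent subsequence, and no sequence has two limits.}

The space $\X$ is still open and dense, and automorphisms still act on $\partial\X$ by homeomorphisms. In any HHS where the original basic sets do give sequential compactness, the two definitions have the same convergent sequences (Remark~\ref{rem:agree}).

The proof is direct. Along an ultrafilter, the domains in which the projections converge to infinity are pairwise orthogonal. Properness supplies enough such domains, and the limit is the corresponding weighted sum.

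The original space was also claimed to be Hausdorff \cite[Proposition~2.17]{DHS17}. No correction can have both properties if it keeps the following minimal requirement.
\begin{enumerate}
\item[(P)] If $x_n\in\X$ and $\pi_U(x_n)\to\xi\in\partial\C U$, and the projections of $\{x_n\}$ to the domains orthogonal to $U$ have uniformly bounded diameter, then $x_n\to\xi$.
\end{enumerate}
Both the original and the corrected topology satisfy (P).

\Restate{thm:nogo}{No Hausdorff repair}{For the same group, no regular Hausdorff topology on $\bX$ satisfies \textup{(P)}. In particular, no compact Hausdorff topology does.}

Arguments that use the boundary as a compact Hausdorff space therefore need another look. We treat one of them: Corollary~\ref{cor:orbit} recovers the finite orbit of domains that is used for coarse rank-rigidity in \cite{DHS17}.

\subsection*{Comparison with earlier work}
We know of no argument for compactness in this generality other than that of \cite{DHS17}. The statement has been used since, for instance in \cite{ABR}, and the correction \cite{DHS20} concerns a different part of the paper. Our numbering and definitions follow the arXiv version of \cite{DHS17}.

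Three ideas in our proof come from \cite[Section~3]{DHS17}: taking limits of hierarchy paths, choosing a minimal domain that contains infinitely many relevant ones, and approximating boundary points by interior points. Iterating the large links axiom is the idea behind \cite[Lemma~2.5]{BHS19}. We do not need the induction over orthogonal complements, the auxiliary sequence with seven properties, the Ramsey argument, or the separate treatment of remote and non-remote points.

The proof of Theorem~\ref{thm:nogo} adapts Gabai's construction of non-uniquely ergodic laminations \cite[Section~9]{Gab}, in the pentagonal form due to Leininger, Lenzhen and Rafi \cite{LLR}. For mapping class groups, Hamenst\"adt \cite{Ham} puts a different topology on the same set, as part of an $\mathcal{EZ}$--structure. We prove Theorem~\ref{thm:nogo} only for one Artin group, but given the origin of the example it would be worth checking whether her topology satisfies (P). Petyt and Spriano \cite{PS} prove rank-rigidity for hierarchically hyperbolic groups without any boundary, and for such groups their results imply Corollary~\ref{cor:orbit}.

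\subsection*{Outline of this paper}
Section~\ref{sec:background} lists the facts that we take from \cite{BHS19}. No result of \cite{DHS17} is used. Section~\ref{sec:defn} defines the two systems of basic sets, Section~\ref{sec:cpt} proves compactness, and Section~\ref{sec:pentagon} contains the counterexamples.

\section{Background}\label{sec:background}

\subsection{Ultrafilters and hyperbolic spaces}
Given a family indexed by a set carrying an ultrafilter $\omega$, we suppress the index and write ``a.e.'' for ``on a set belonging to $\omega$''. Fix a nonprincipal ultrafilter $\eta$ on $\mathbb N$. A property of pairs $(z,k)$ holds $(\omega\otimes\eta)$--a.e.\ if, for $\omega$--a.e.\ $z$, it holds for $\eta$--a.e.\ $k$. This defines an ultrafilter $\omega\otimes\eta$.

Let $H$ be a $\delta$--hyperbolic geodesic space, not necessarily proper, with Gromov product $(\cdot\,|\,\cdot)$ at a fixed basepoint. The space $\overline H=H\cup\partial H$ is Hausdorff and first countable. Convergence to a point of $\partial H$ is unaffected by uniformly bounded perturbations. We use the following criterion.
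\begin{enumerate}
\item[$(\star)$] A family $(b)$ in $H$ converges along $\omega$ to a point of $\partial H$ if and only if for each $R$ there is $y_R\in H$ with $(b\,|\,y_R)>R$ a.e.
\end{enumerate}
Indeed, such points satisfy $(y_R\,|\,y_{R'})\geq\min\{R,R'\}-\delta$, so they converge to a boundary point, which is also the limit of $(b)$. For the converse, take $y_R$ close to the limit.

\subsection{Hierarchically hyperbolic spaces}
Let $(\X,\fS)$ be an HHS in the sense of \cite[Definition~1.1]{BHS19}. As in \cite{DHS17}, it is assumed normalized, meaning that the $\pi_U$ are uniformly coarsely surjective. We write $\nest$, $\pnest$, $\perp$ and $\pitchfork$ for nesting, proper nesting, orthogonality and transversality. Recall that $U\nest V\perp W$ implies $U\perp W$.

We replace each bounded set $\pi_U(x)$ by one of its points, $x_U$. We do the same for the sets $\rho^V_U\subset\C U$, defined when $V\pnest U$ or $V\pitchfork U$. Fix a basepoint $o\in\X$, and take Gromov products in $\C U$ at $o_U$. There are constants $E,\chi\geq1$ with the following properties.

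\begin{enumerate}[(H1)]
\item Each $\pi_U$ is $(E,E)$--coarsely Lipschitz and has $E$--dense image.
\item Every $\nest$--chain, and every set of pairwise orthogonal domains, has at most $\chi$ elements.
\item If $U\pitchfork V$, then $\min\{d_U(x,\rho^V_U),d_V(x,\rho^U_V)\}\leq E$ for all $x\in\X$. If $V\perp V'$ and the points $\rho^V_U,\rho^{V'}_U$ are both defined, then they are $E$--close.
\item If $U\pnest V$ and some geodesic from $x_V$ to $y_V$ misses the $E$--neighborhood of $\rho^U_V$, then $d_U(x,y)\leq E$. Hence each $\xi\in\partial\C V$ has a neighborhood $O$ for which $\{x_U:x_V\in O\}$ has diameter at most $E$.
\item (Large links.) Given $W\in\fS$ and $x,y\in\X$, there are at most $Ed_W(x,y)+E$ domains $T_i\pnest W$ such that every $U\pnest W$ with $d_U(x,y)\geq E$ is nested in some $T_i$.
\item (Uniqueness.) If $Y\subset\X$ is unbounded, then $\sup_{y\in Y}\sup_Ud_U(o,y)=\infty$.
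\item (Hierarchy paths.) Each $x\in\X$ is joined to $o$ by a sequence $\gamma_x=(o=u_0,\dots,u_m=x)$, with steps of length at most $E$, such that for all $U$ and all $i\leq j$,
\[d_U(o,u_i)+d_U(u_i,u_j)\leq d_U(o,u_j)+E.\]
\item (Product regions.) Given $V\in\fS$ and $x,y\in\X$, there is $u\in\X$ such that $u_U$ is $E$--close to $x_U$ if $U\nest V$, to $y_U$ if $U\perp V$, and to $\rho^V_U$ otherwise.
\end{enumerate}

Properties (H1)--(H6) come from the axioms, with \cite[Lemma~2.1]{BHS19} for (H2) and partial realization for the second half of (H3). Property (H7) is \cite[Theorem~4.4]{BHS19} combined with the Morse lemma, and (H8) is \cite[Construction~5.10]{BHS19}.

\section{Definition of the boundary}\label{sec:defn}

\subsection{Boundary points and their coordinates}
A \emph{support set} is a set $P$ of pairwise orthogonal domains, and $P^\perp$ is the set of domains orthogonal to every member of $P$. The boundary $\partial\X$ consists of the formal sums
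\[z=\sum_{U\in\supp(z)}a^z_Uz_U,\]
where $\supp(z)$ is a support set, $z_U\in\partial\C U$, $a^z_U>0$ and $\sum a^z_U=1$. We put $a^z_U=0$ for $U\notin\supp(z)$, and $\supp(z)=\emptyset$ for $z\in\X$.

\begin{defn}[Coordinates]\label{defn:coords}
Let $z\in\partial\X$ and $U\notin\supp(z)$. If $U\in\supp(z)^\perp$, set $z_U=o_U$. Otherwise choose $V\in\supp(z)$ not orthogonal to $U$. If $V\pnest U$ or $V\pitchfork U$, set $z_U=\rho^V_U$. If $U\pnest V$, set $z_U=x_U$, where $x_V$ lies in the neighborhood of $z_V$ given by (H4).
\end{defn}

By (H3) and (H4), other choices move $z_U$ by at most $2E$. Up to bounded error, this is the boundary projection of \cite[Definition~2.6]{DHS17} wherever the latter is defined. Every $z\in\bX$ now has a coordinate $z_U\in\overline{\C U}$ for every $U$, and $z_U\in\partial\C U$ exactly when $U\in\supp(z)$.

\begin{lem}[Interior approximation]\label{lem:approx}
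There is a constant $C$ such that each $z\in\partial\X$ admits a sequence $(z^k)$ in $\X$ with the following properties.
\begin{enumerate}
\item If $U\in\supp(z)$, then $z^k_U\to z_U$ and $d_U(o,z^k)=a^z_Uk+O(1)$.
\item If $U\notin\supp(z)$, then $d_U(z^k_U,z_U)\leq C$ for all sufficiently large $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\supp(z)=\{V_1,\dots,V_m\}$. Fix a $(1,20\delta)$--quasigeodesic ray from $o_{V_i}$ to $z_{V_i}$, and choose $x^i\in\X$ projecting $E$--close to its point at time $a^z_{V_i}k$. Starting from $y^0=o$, obtain $y^i$ by applying (H8) to $V_i,x^i,y^{i-1}$. Put $z^k=y^m$.

If $U$ is orthogonal to every $V_i$, then $z^k_U$ is $\chi E$--close to $o_U$. If not, let $V_i$ be the last domain not orthogonal to $U$. Then $z^k_U$ is $\chi E$--close to $x^i_U$ when $U\nest V_i$, and to $\rho^{V_i}_U$ otherwise. Now compare with Definition~\ref{defn:coords}.
\end{proof}

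For $z\in\X$, put $z^k=z$. For any family $(z)$ in $\bX$ and any $\xi\in\partial\C U$, we then have
\begin{equation}\label{eq:transfer}
z_U\to\xi\text{ along }\omega\quad\Longleftrightarrow\quad z^k_U\to\xi\text{ along }\omega\otimes\eta.
\end{equation}
This holds because $(z^k_U\,|\,\xi)$ is eventually within a uniform constant of $(z_U\,|\,\xi)$, or tends to infinity if $z_U=\xi$.

\subsection{The original basic sets}
Each topology below is specified by \emph{basic sets} at each point. At points of $\X$ these are the metric balls. A set is open if it contains a basic set at each of its points. A sequence or ultrafilter \emph{converges} to $p$ if it lies eventually, or a.e., in every basic set at $p$. This implies convergence in the topology.

Let $p\in\partial\X$ and $P=\supp(p)$. Let $\epsilon>0$, and let $O=(O_U)_{U\in P}$ be neighborhoods of the points $p_U$ in $\overline{\C U}$. For $z$ with $\supp(z)\cap P=\emptyset$, consider the condition
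\begin{equation}\label{eq:old}
z_U\in O_U\quad\text{and}\quad\left|\frac{d_T(o_T,z_T)}{d_U(o_U,z_U)}-\frac{a^p_T}{a^p_U}\right|<\epsilon
\end{equation}
for all $U\in P$ and all $T\in(P\cup P^\perp)-\supp(z)$. Call $z\in\partial\X$ \emph{remote} if $P$ is disjoint from $\supp(z)\cup\supp(z)^\perp$. The basic set $\mathcal D(p;O,\epsilon)$ of \cite[Definitions~2.8--2.11]{DHS17} consists of:
\begin{itemize}
\item the points $z\in\X$ satisfying \eqref{eq:old};
\item the remote points satisfying \eqref{eq:old} and $\sum_{T\in P^\perp}a^z_T<\epsilon$;
\item the non-remote $z\in\partial\X$ such that $\sum_{T\notin P}a^z_T<\epsilon$, and such that $z_U\in O_U$ and $|a^z_U-a^p_U|<\epsilon$ for all $U\in P\cap\supp(z)$.
\end{itemize}

\subsection{The enlarged basic sets}
For $z\in\bX$ and $U\notin\supp(z)$, let $|z|_U=1+d_U(o_U,z_U)$. For a support set $A$ and $U\in A$, define the \emph{weight}
\[
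w^A_U(z)=\begin{cases}a^z_U&\text{if }U\in\supp(z),\\[1ex]
\displaystyle\Bigl(1-\sum_{T\in A}a^z_T\Bigr)\frac{|z|_U}{\sum_{T\in A-\supp(z)}|z|_T}&\text{otherwise.}\end{cases}
\]
Thus domains in $\supp(z)$ keep their coefficients, and the remaining mass is shared in proportion to distance. The weights sum to at most $1$. They sum to exactly $1$ if $A\not\subset\supp(z)$, or if $z\in\partial\X$ and $\supp(z)\subset A$.

Call a subset $K$ of the disjoint union $\bigsqcup_T\overline{\C T}$ \emph{tame} if it lies in a bounded neighborhood of a compact set. Here a point of $\partial\C T$ is at infinite distance from all other points. A tame set meets only finitely many $\overline{\C T}$. Along any ultrafilter, a family in $K\cap\overline{\C T}$ either converges to a point of $\partial\C T$ or lies a.e.\ in a bounded subset of $\C T$.

\begin{defn}[Enlarged basic sets]\label{defn:new}
Let $p,P,O,\epsilon$ be as above, and let $K$ be tame. Then $\mathcal N(p;O,\epsilon,K)$ is the set of $z\in\bX$ such that, for all $U\in P$,
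\[z_U\in O_U\quad\text{and}\quad|w^A_U(z)-a^p_U|<\epsilon\]
for every support set $A\supset P$ satisfying $z_T\in K$ for all $T\in A-P$.
\end{defn}

For interior points this amounts to \eqref{eq:old}, with a domain $T\in P^\perp$ tested only when $z_T\in K$.

\begin{prop}\label{prop:basic}
Each set $\mathcal N(p;O,\epsilon,K)$ contains some $\mathcal D(p;O',\epsilon')$. In the topology given by the enlarged basic sets, $\X$ is open and dense. This topology does not depend on $o$ or on the choice of coordinates, and $\Aut(\fS)$ acts on $\partial\X$ by homeomorphisms.
\end{prop}

\begin{proof}
Take $\epsilon'$ small, and take $O'_U\subset O_U$ at distance more than $1/\epsilon'$ from $o_U$. Let $z\in\mathcal D(p;O',\epsilon')$, and let $A\supset P$ be any support set.

If $z$ is a non-remote boundary point, then the coefficients of $p$ on $P\cap\supp(z)$ sum to more than $1-(\chi+1)\epsilon'$. For small $\epsilon'$ this forces $P\subset\supp(z)$, so $w^A_U(z)=a^z_U$ for $U\in P$. In the other two cases $\sum_{T\in A}a^z_T<\epsilon'$, and \eqref{eq:old} makes $|z|_T/|z|_U$ close to $a^p_T/a^p_U$ for $U\in P$ and $T\in A-\supp(z)$. In every case $w^A_U(z)$ is within $\epsilon$ of $a^p_U$ once $\epsilon'$ is small enough.

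Openness of $\X$ is clear. Density holds because $p^k\to p$, by Lemma~\ref{lem:approx} and the fact that $K$ involves only finitely many domains.

Finally, changing $o$ or the coordinates moves the finite coordinates, and the numbers $|z|_T$, by uniformly bounded amounts. Shrinking $O$ and $\epsilon$ and enlarging $K$ absorbs such a change. An automorphism carries one system of coordinates to another, up to a change of this kind.
\end{proof}

\section{Compactness for proper HHS}\label{sec:cpt}

In this section $\X$ is proper, and convergence in $\bX$ refers to Definition~\ref{defn:new}. Given a family $(z)$ in $\bX$ and an ultrafilter $\omega$ on its index set, let
\[\BIG(\omega)=\{U\in\fS: z_U\text{ converges along $\omega$ to a point of }\partial\C U\}.\]
Call $\omega$ \emph{bounded} if some ball in $\X$ contains a.e.\ $z$.

\subsection{Preliminary lemmas}

\begin{lem}\label{lem:key}
If $(x)$ is a family in $\X$ and $\omega$ is not bounded, then $\BIG(\omega)\neq\emptyset$.
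\end{lem}

\begin{proof}
Let $Y$ be the set of $y\in\X$ that lie within distance $1$ of the path $\gamma_x$ for a.e.\ $x$. For each $R$, a.e.\ $\gamma_x$ has a point at distance between $R$ and $R+E$ from $o$. By properness these points have an $\omega$--limit, which lies in $Y$. Hence $Y$ is unbounded. Put
\[\ell_U=\sup_{y\in Y}d_U(o,y).\]
For $y\in Y$, (H1) and (H7) give $(x_U\,|\,y_U)\geq d_U(o,y)-5E$ for a.e.\ $x$. By $(\star)$, it suffices to find $U$ with $\ell_U=\infty$.

Suppose that every $\ell_U$ is finite, and call $U$ \emph{relevant} if $\ell_U>6E$. By (H6) there are infinitely many relevant domains. Choose $W$ to be $\nest$--minimal among the domains in which infinitely many relevant domains are nested. Let $M$ be the set of $\nest$--maximal elements among the relevant domains properly nested in $W$. By minimality of $W$, each member of $M$ contains only finitely many relevant domains, so $M$ is infinite.

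Let $F\subset M$ be finite. For each $U\in F$, pick a point of $Y$ whose distance from $o$ in $\C U$ exceeds $6E$. These finitely many points lie within distance $1$ of a common path $\gamma_x$. Let $y$ be the one that comes last along it. By (H1) and (H7), we have $d_U(o,y)>E$ for every $U\in F$.

For $T\nest W$, let $f(T)$ be the number of members of $F$ nested in $T$. If $T$ is relevant and $T\neq W$, then $f(T)\leq1$ by the definition of $M$. Otherwise $T\notin F$ and $d_T(o,y)\leq\max\{\ell_W,6E\}$. In that case (H5) gives at most
\[N=E\max\{\ell_W,6E\}+E\]
domains $T_i\pnest T$ with $f(T)\leq\sum_if(T_i)$. Chains have at most $\chi$ elements, so $|F|=f(W)\leq N^\chi$. This bound does not depend on $F$, which contradicts the fact that $M$ is infinite.
\end{proof}

\begin{lem}\label{lem:big}
Let $(z)$ be a family in $\bX$, and let $B=\BIG(\omega)$. Then $B$ is a support set. If $\omega$ is not bounded, then $\sum_{U\in B}w^B_U(z)=1$ for a.e.\ $z$.
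\end{lem}

\begin{proof}
For the first assertion, \eqref{eq:transfer} lets us assume that the family lies in $\X$. Let $U,V\in B$ be distinct, so that $z_U$ and $z_V$ both leave every bounded set. Then (H3) rules out $U\pitchfork V$, and (H4) rules out nesting in either direction. So $U\perp V$.

For the second assertion, suppose first that a.e.\ $z$ lies in $\X$. Then $B\neq\emptyset$ by Lemma~\ref{lem:key}, which suffices. If a.e.\ $z$ lies in $\partial\X$ and has $\supp(z)\subset B$, we are also done.

In the remaining case, a.e.\ $z$ has a domain $V(z)\in\supp(z)-B$. Let $v=v(z)$ be the coordinate $z_{V(z)}$, regarded as a point of $\partial\X$ with support $\{V(z)\}$. The points $v^k$ leave every bounded set along $\omega\otimes\eta$. So Lemma~\ref{lem:key} and \eqref{eq:transfer} give a domain $U$ such that $v_U$ converges along $\omega$ to a point of $\partial\C U$.

In particular $v_U\neq o_U$ a.e., so $U\not\perp V(z)$ a.e. Then $z_U$ equals $v_U$ or is $2E$--close to it, and hence $U\in B$. Thus $U$ is neither equal nor orthogonal to $V(z)$, so $U\notin\supp(z)$. We conclude that $B\not\subset\supp(z)$ a.e., and the weights sum to $1$.
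\end{proof}

\subsection{Compactness}

\begin{thm}[Compactness]\label{thm:cpt}
Let $(\X,\fS)$ be an HHS with $\X$ proper. With the enlarged basic sets, every ultrafilter on $\bX$ converges, so $\bX$ is compact. Moreover, every sequence has a convergent subsequence, and no sequence has two limits.
\end{thm}

\begin{proof}
Let $(z)$ be a family in $\bX$, and let $\omega$ be an ultrafilter on its index set. If $\omega$ is bounded, the family converges in $\X$ by properness. Assume that it is not bounded.

\textbf{The limit:} Let $B=\BIG(\omega)$. For $U\in B$, put
\[p_U=\lim_\omega z_U\in\partial\C U,\qquad a_U=\lim_\omega w^B_U(z),\]
and let $P=\{U\in B:a_U>0\}$. By Lemma~\ref{lem:big}, $p=\sum_{U\in P}a_Up_U$ is a point of $\partial\X$.

\textbf{Convergence:} Fix $\mathcal N(p;O,\epsilon,K)$ and $U\in P$. Certainly $z_U\in O_U$ a.e. Only finitely many support sets $A$ can occur in Definition~\ref{defn:new}. It therefore suffices to fix one for which a.e.\ $z$ has $z_T\in K$ for all $T\in A-P$, and to show that $w^A_U(z)-w^B_U(z)\to0$.

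If $U\in\supp(z)$ a.e., both weights equal $a^z_U$. Otherwise $|z|_U\to\infty$ and
\begin{equation}\label{eq:w}
w^A_U(z)=\frac{1-\sum_{T\in A}a^z_T}{\sum_{T\in A-\supp(z)}|z|_T/|z|_U},
\end{equation}
and likewise for $B$. The two formulas differ only in the terms indexed by $T\in(A\cup B)-P$. Each such term tends to $0$:
\begin{itemize}
\item If $T\in B-P$ and $T\in\supp(z)$ a.e., then $a^z_T=w^B_T(z)\to0$.
\item If $T\in B-P$ and $T\notin\supp(z)$ a.e., then $|z|_T/|z|_U=w^B_T(z)/w^B_U(z)\to0$.
\item If $T\in A-B$, then $z_T$ lies a.e.\ in a bounded subset of $\C T$, because $K$ is tame. So $T\notin\supp(z)$ a.e., and $|z|_T/|z|_U\to0$.
\end{itemize}
The numerators in \eqref{eq:w} lie in $[0,1]$ and the denominators are at least $1$, so $w^A_U(z)-w^B_U(z)\to0$. Hence $z\to p$ along $\omega$. A space in which every ultrafilter converges is compact.

\textbf{Subsequences:} Let $(z_n)$ be a sequence with no bounded subsequence in $\X$. Pass to a subsequence for which the set $B$ of domains $U$, such that $(z_n)_U$ converges to a point of $\partial\C U$, is as large as possible. This can be done because $|B|\leq\chi$ by Lemma~\ref{lem:big}. Pass to a further subsequence so that each $w^B_U(z_n)$ converges. By maximality and first countability of the spaces $\overline{\C U}$, every nonprincipal ultrafilter on $\mathbb N$ has $\BIG(\omega)=B$. All of them therefore yield the same point $p$ above, so $z_n\to p$.

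\textbf{Uniqueness:} Suppose that $z_n\to p$ and $z_n\to q$. If either limit is in $\X$, then clearly $p=q$. Otherwise $A=\supp(p)\cup\supp(q)$ is a support set by Lemma~\ref{lem:big}, and $p_U=q_U$ for $U$ in both supports. The convergent sequences $(z_n)_T$, for $T\in A$, together with their limits, form a compact set $K$. Using this $K$, we get $w^A_U(z_n)\to a^p_U$ for $U\in\supp(p)$. These limits already sum to $1$, so the same holds for every $U\in A$. By symmetry $a^p_U=a^q_U$ for all $U$, and $p=q$.
\end{proof}

\begin{rem}[Agreement with the original definition]\label{rem:agree}
Suppose that $\X$ is an HHS in which every sequence in $\bX$ has a subsequence converging for the original basic sets. Then the two definitions have the same convergent sequences. One direction is Proposition~\ref{prop:basic}. For the other, let $z_n\to p$ in the new sense. Every subsequence has a further subsequence converging in the original sense, and its limit is $p$ by uniqueness. So $z_n\to p$ in the original sense.
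\end{rem}

\subsection{Finite orbits of domains}
The next statement contains \cite[Corollary~9.9]{DHS17} for unbounded $\X$. We follow the stationary measure argument of \cite[Lemma~9.8]{DHS17}, but run it on a space of ultrafilters.

\begin{cor}\label{cor:orbit}
Let $\X$ be proper and unbounded, let $\fS$ be countable, and let $G\leq\Aut(\fS)$ be countable. Then some domain $U$ with $\partial\C U\neq\emptyset$ has a finite $G$--orbit.
\end{cor}

\begin{proof}
Let $\Omega$ be the nonempty compact Hausdorff space of ultrafilters on the set $\X$ that are not bounded. Represent each $g\in G$ by a quasi-isometry of $\X$. This induces a continuous map $g\colon\Omega\to\Omega$ with $\BIG(g\omega)=g\BIG(\omega)$. By $(\star)$, each set $\Omega_U=\{\omega:U\in\BIG(\omega)\}$ is a $G_\delta$.

Let $\mu$ be a fully supported probability measure on $G$. The Markov--Kakutani theorem gives a Radon probability measure $\nu$ on $\Omega$ with $\nu=\sum_g\mu(g)g_*\nu$. The function $h(U)=\nu(\Omega_U)$ satisfies $h(U)=\sum_g\mu(g)h(g^{-1}U)$. Also $1\leq\sum_Uh(U)\leq\chi$, by Lemmas~\ref{lem:key} and~\ref{lem:big}. So $h$ attains a positive maximum on a finite set, and the averaging identity makes this set $G$--invariant.
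\end{proof}

\section{Case study: the pentagon group}\label{sec:pentagon}

Let $\X$ be the group
\[\langle s_j,\ j\in\mathbb Z/5\mid[s_j,s_{j+1}]=1\rangle\]
with its word metric, and let $o=1$. We use the HHS structure given by the factor system of all standard cosets in the universal cover of the Salvetti complex \cite[Proposition~8.3 and Section~13]{BHS17}. The domains are the parallelism classes of cosets of nontrivial standard subgroups. The space $\C U$ is the contact graph of the coset with the smaller standard cosets coned off, and $\pi_U$ factors through the gate map to the coset.

Write $gV_j$ for the class of the line $g\langle s_j\rangle$. Then $gV_j=hV_j$ exactly when $g^{-1}h$ commutes with $s_j$. We need three features of the construction.

\begin{enumerate}[(R1)]
\item If no hyperplane crossing $U$ separates $x$ from $y$, then $\pi_U(x)=\pi_U(y)$.
\item If $U\perp T$, then every hyperplane crossing $U$ meets every hyperplane crossing $T$. Also, $gV_j\perp gV_k$ if and only if $k\equiv j\pm1\pmod5$.
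\item There is a constant $C$ such that $|d_U(g,gs_j^n)-|n||\leq C$ for $U=gV_j$, while $d_U(g,gs_j^n)\leq C$ for every other $U$.
\end{enumerate}
For (R3), the contact graph of a line is a line. The gate of $g\langle s_j\rangle$ in any standard coset is a point or a parallel line, and such a line is coned off unless it is the whole coset.

Let $gs_j^\infty\in\partial\C(gV_j)\subset\partial\X$ be the limit of the projections of $gs_j^n$ as $n\to\infty$. It is unchanged when $g$ is multiplied on the right by a power of $s_{j-1}$.

\subsection{Failure of compactness}

\begin{thm}[Failure of the original statement]\label{thm:false}
With the topology given by the basic sets $\mathcal D(p;O,\epsilon)$, the space $\bX$ is not compact.
\end{thm}

\begin{proof}
Let $x_n=s_1^ns_2^{n^2}s_3^{n^3}$ and $T_n=s_1^nV_3$. The domains $T_n$ are distinct, and $V_2=s_1^nV_2$ is orthogonal to $V_1$ and to every $T_n$. Three applications of (R3) give
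\[d_{V_1}(o,x_n)=n+O(1),\quad d_{V_2}(o,x_n)=n^2+O(1),\quad d_{T_n}(o,x_n)=n^3+O(1),\]
and $d_U(o,x_n)\leq3C$ for all other $U$.

Let $p\in\partial\X$ have support $P$. We claim that some basic set at $p$ contains only finitely many $x_n$.
\begin{itemize}
\item If $P$ contains some $U\notin\{V_1,V_2\}$, then $\pi_U(x_n)$ is bounded, and we can choose $O_U$ to miss it.
\item If $P=\{V_1\}$ or $P=\{V_1,V_2\}$, then \eqref{eq:old} fails for large $n$ with $U=V_1$ and $T=V_2$.
\item If $P=\{V_2\}$, then \eqref{eq:old} fails for large $n$ with $U=V_2$ and $T=T_n$.
\end{itemize}
In the last two cases the ratio in \eqref{eq:old} tends to infinity. This proves the claim. Shrinking $O$ removes the remaining $x_n$ from the basic set. Hence every subset of $\{x_n\}$ is closed, and $\{x_n\}$ is an infinite closed discrete subset of $\bX$.
\end{proof}

If one instead declares the basic sets to be open, the claim gives an open cover with no finite subcover, so the conclusion is the same. In the corrected topology, $x_n\to s_2^\infty$.

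\begin{rem}[The gap in the original proof]
The proof of \cite[Theorem~3.4]{DHS17} discards from the support those domains whose limiting coefficient is zero. This enlarges $P^\perp$, and \eqref{eq:old} is not checked for the new members. Here $V_1$ is discarded, and the $T_n$ are new members.
\end{rem}

\subsection{No compact Hausdorff topology}

\begin{thm}[No Hausdorff repair]\label{thm:nogo}
No regular Hausdorff topology on $\bX$ satisfies \textup{(P)}. In particular, no compact Hausdorff topology does.
\end{thm}

\begin{proof}
Suppose that there is such a topology. In this proof, convergence in $\bX$ refers to it.

\textbf{Two limits:} For all $g$ and $j$, we claim that as $n\to\infty$,
\begin{equation}\label{eq:two}
gs_j^n\to gs_j^\infty\quad\text{and}\quad gs_j^ns_{j+2}^\infty\to gs_j^\infty.
\end{equation}
The first limit follows from (R3) and (P). The domain $gs_j^nV_{j+2}$ is neither equal nor orthogonal to $gV_j$. So (R3) and (P) also give $gs_j^ns_{j+2}^{m(n)}\to gs_j^\infty$ for every choice of exponents $m(n)$.

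If the second limit failed, regularity would give a closed neighborhood of $gs_j^\infty$ missing $gs_j^ns_{j+2}^\infty$ for infinitely many $n$. By the first limit, for each such $n$ it would also miss $gs_j^ns_{j+2}^{m(n)}$ for some $m(n)$. This is a contradiction.

\textbf{An oscillating ray:} Choose open sets $Q_1\ni s_1^\infty$ and $Q_2\ni s_2^\infty$ with disjoint closures, and put $Q_{j+2}=Q_j$. Starting from $x_0=1$, we construct $x_j=x_{j-1}s_j^{n_j}\in Q_j$, with $n_j\geq1$, while maintaining
\[x_{j-1}s_j^\infty\in Q_j\quad\text{and}\quad x_{j-1}s_{j+1}^\infty\in Q_{j+1}.\]
This holds for $j=1$. Given it for $j$, use \eqref{eq:two} to choose $n_j$ so large that $x_j$ and $x_js_{j+2}^\infty$ both lie in $Q_j$. Since $x_js_{j+1}^\infty=x_{j-1}s_{j+1}^\infty$, it then holds for $j+1$.

The positive word $s_1^{n_1}s_2^{n_2}\cdots$ labels a geodesic ray. Call the hyperplanes dual to its $j$th syllable \emph{block $j$}. Hyperplanes in blocks $j$ and $k$ are disjoint when $k-j\in\{2,3\}$, because their labels do not commute. Every integer $k-j\geq2$ is a sum of twos and threes. Moreover, if a geodesic crosses $H,H',H''$ in this order and $H'$ misses the other two, then $H'$ separates them. So hyperplanes in blocks $j$ and $k$ are disjoint whenever $k-j\geq2$. In particular, each hyperplane of the ray meets only finitely many of the others.

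\textbf{A common limit:} By Lemma~\ref{lem:key}, there are a domain $U$ and a subsequence with $\pi_U(x_{j_k})\to\xi\in\partial\C U$. By (R1), infinitely many hyperplanes of the ray cross $U$. By (R2), no hyperplane of the ray can then cross a domain $T\perp U$. This has two consequences.

First, $\pi_T(x_j)=\pi_T(o)$ for all $j$ and all $T\perp U$. Second, $U\neq x_jV_{j+1}$ for every $j$, because block $j+2$ crosses the orthogonal domain $x_jV_{j+2}$. So (R3) gives $d_U(x_j,x_{j+1})\leq C$, and $\pi_U(x_{j_k+1})\to\xi$ as well.

By (P), both $x_{j_k}$ and $x_{j_k+1}$ converge to $\xi$. For each $k$, one of these points lies in $Q_1$ and the other in $Q_2$. Hence $\xi$ lies in the closures of both sets, a contradiction.
\end{proof}

\end{document}
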